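\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dfs}{\textsf{DFS}}
\newcommand{\batch}{\textsf{BatchInsert}}
\newcommand{\pa}{\mathit{par}}
\newcommand{\last}{\mathit{last}}
\newcommand{\far}{\mathit{far}}
\newcommand{\tpath}{\mathit{path}}

\title{A Simpler Algorithm for Incremental DFS Tree in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Duan, Wang, Zhang and Zhang showed how to maintain a depth first search
(DFS) tree of a growing undirected graph in $O(n)$ worst case time per
insertion. We give a short, self-contained proof of their main theorem:
\begin{quote}
After $O(\min\{m\log n,n^2\})$ preprocessing of a graph with $n$ vertices and
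$m$ edges, a DFS tree of the graph obtained by any $k$ edge or vertex
insertions can be reported in $O(n+k)$ time.
\end{quote}
The original proof combines a range tree, a tree partition, a family of
fractional cascading structures and two lookup tables. We show that the range
tree, built by merge sort, suffices together with one stored neighbor per
vertex. The running time follows from a halving argument.
\end{abstract}

\section{Introduction}

Many linear time graph algorithms, starting with those of Tarjan~\cite{Tar72},
read their answers off a DFS tree. When the graph changes, one would like to
obtain a new DFS tree without looking at all the edges again. In the
\emph{incremental} setting, the changes are insertions of edges and vertices.

For undirected graphs, Chen, Duan, Wang, Zhang and Zhang~\cite{CDWZZ18} achieved
$O(n)$ worst case time per insertion, which is optimal if the tree has to be
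written out each time. Their graph traversal is short, but the machinery that
answers its queries is not. \textbf{\emph{Can a single elementary data structure
do the same job?}} We show that it can.

\subsection{Previous works on dynamic DFS}

Early results bound the total time of a sequence of edge insertions: $O(mn)$ for
acyclic digraphs, by Franciosa, Gambosi and Nanni~\cite{FGN97}, and $O(n^2)$ for
undirected graphs, by Baswana and Khan~\cite{BK14}. The first $o(m)$ worst case
bounds for undirected graphs are due to Baswana, Chaudhury, Choudhary and
Khan~\cite{BCCK16}, whose incremental algorithm spends $O(n\log^3 n)$ time per
insertion. It repeatedly reverses a path of an old DFS tree, and asks, for each
subtree hanging from the path, for the highest edge between the two. Nakamura
and Sadakane~\cite{NS17} lowered the time to $O(n\log n)$.

Chen et al.~\cite{CDWZZ18} answer all these queries in $O(n)$ total time. They
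mark $O(n/\log n)$ vertices using a tree partition of Duan and
Zhang~\cite{DZ17}. Depending on its position relative to the marks and on the
size of its subtree, a query then goes to a table built with level ancestor
queries, to a fractional cascading structure~\cite{CG86}, or to a range tree.
A charging argument bounds the number of queries of the last kind. Dense graphs
get a separate quadratic table.

Baswana, Gupta and Tulsyan~\cite{BGT19} later found a much simpler approach to
rerooting and to fault tolerant DFS, with linear preprocessing. It uses
heavy-light decomposition and fractional cascading, and its bound on the
reporting time is $O(n\log^2 n)$ even for one fault. We know of no proof of the
$O(n+k)$ bound other than that of~\cite{CDWZZ18}.

\subsection{Our results}

Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, and write
$G+U$ for the result of applying a set $U$ of insertions. As in~\cite{CDWZZ18},
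an insertion adds one vertex or one edge. We reprove the following two
statements, with deterministic algorithms.

\begin{theorem}[\cite{CDWZZ18}]\label{thm:main}
In $O(\min\{m\log n,n^2\})$ time and space, $G$ can be preprocessed so that, for
any set $U$ of $k$ insertions, a DFS tree of $G+U$ can be reported in $O(n+k)$
time.
\end{theorem}

\begin{corollary}[\cite{CDWZZ18}]\label{cor:online}
After the same preprocessing, each insertion of an online sequence can be
processed, and a DFS tree reported, in $O(n)$ worst case time, where $n$ is the
current number of vertices.
\end{corollary}

The idea is to stop aiming for constant time per query. Number the old tree in
preorder, with the largest child last. When a path with top $u$ is reversed, the
subtree of $u$ falls into intervals. The last interval needs no query, since the
largest-numbered neighbor of each path vertex already takes care of it. Every
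other interval holds at most half of the subtree, and so can afford time
logarithmic in its \emph{own} length: these costs add up to $O(n)$. One descent
of a range tree answers the queries for all these intervals at that price.

The ingredients are known. The traversal, the idea of a segment tree of sorted
edge lists over a preorder guided by subtree sizes, and the rebuilding argument
for Corollary~\ref{cor:online} come from~\cite{BCCK16}. Singling out the largest
child goes back to Sleator and Tarjan~\cite{ST83}. Handling the queries of one
path together is an idea of~\cite{CDWZZ18}. The pointers between our sorted
lists are those of the layered range tree~\cite{Wil85}, the easy special case of
fractional cascading in which the lists are nested. Paying the logarithm of the
smaller part of a split is a classical route to linear time; see, e.g.,
\cite{HMRT86}. What we add is the treatment of the last interval and the
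observation that, with it, the range tree alone gives $O(n)$. No result from
these papers is used as a black box.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the numbering of the vertices.
Section~\ref{sec:batch} gives the traversal and proves Theorem~\ref{thm:main}
and Corollary~\ref{cor:online}, assuming one lemma about queries on intervals.
Section~\ref{sec:query} proves that lemma.

\section{Preliminaries}\label{sec:prelim}

We work on a RAM with $O(\log n)$-bit words, and logarithms are binary. For a
disconnected graph, a DFS tree means a DFS forest; hanging its roots from a
dummy vertex gives the convention of~\cite{BCCK16,CDWZZ18}.

Fix a DFS forest $T$ of $G$. Every edge of $G$ joins an ancestor and a
descendant in $T$, where a vertex counts as its own ancestor. Order the children
of each vertex so that \emph{a child with the largest subtree comes last}, and
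identify the vertices with their preorder numbers $0,\dots,n-1$. We write edges
of $G$ as $(y,z)$ with $y<z$. Thus $y$, the \emph{upper end}, is an ancestor of
$z$, the \emph{lower end}. We use the following notation.
\begin{itemize}
\item $\pa(x)$ and $\pa^*(x)$: the parent of $x$ in $T$ and in the output forest
$T^*$.
\item $T(x)$: the set of descendants of $x$. It is an interval $[x,\last(x)]$.
\item $\tpath(u,v)$: the path in $T$ from $u$ down to its descendant $v$. A
subtree $T(x)$ \emph{hangs} from this path if $\pa(x)$ is on the path and $x$ is
not.
\item $\far(y)$: the largest-numbered neighbor of $y$ in $G$, if there is one.
\item $Q(S,u)$, for an interval $S$: an edge $(y,z)$ of $G$ with $z\in S$ and
$y\ge u$, chosen with $y$ as small as possible. It is \textsf{Null} if there is
no such edge.
\item $\lambda(S)=1+\log|S|$, for a nonempty interval $S$.
\end{itemize}
The forest, the numbering, and the arrays $\pa$, $\last$ and $\far$ take
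$O(n+m)$ time to compute.

\section{Handling batch insertions}\label{sec:batch}

We search $G+U$ using short lists $L(y)$ in place of the adjacency lists. On
entering a vertex $v$, the search first climbs $T$ to the highest unvisited
ancestor $u$ of $v$. The single vertices of $P=\tpath(u,v)$ and the subtrees
hanging from $P$ partition $T(u)$ into intervals, which we call the
\emph{pieces} of this call. The piece containing $\last(u)$ is \emph{final}, and
all others are \emph{minor}.

\begin{algorithm}[H]
\caption{$\batch(U)$}
Treat each inserted vertex as a one-vertex tree of $T$\;
Mark every vertex $y$ unvisited, with $\pa^*(y)$ undefined and $L(y)$ empty\;
Add $\far(y)$ to $L(y)$ for every $y$ that has a neighbor in $G$\;
Add $z$ to $L(y)$ and $y$ to $L(z)$ for every inserted edge $\{y,z\}$\;
\For{every vertex $v$}{
  \lIf{$v$ is unvisited}{$\dfs(v)$}
}
\end{algorithm}

\begin{algorithm}[H]
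\caption{$\dfs(v)$}
Climb from $v$ to its highest unvisited ancestor $u$, and let
$P=\tpath(u,v)=(w_1,\dots,w_p)$\;
Mark $P$ visited, and set $\pa^*(w_i)=w_{i+1}$ for all $i<p$\;
\For{every hanging subtree $T(x)$ that is a minor piece}{
  Let $(y,z)=Q(T(x),u)$, and add $z$ to $L(y)$\;
}
\For{$y=w_1,\dots,w_p$ in this order}{
  \For{$z\in L(y)$}{
    \lIf{$z$ is unvisited}{set $\pa^*(z)=y$ and call $\dfs(z)$}
  }
}
\end{algorithm}

We call $u$ the \emph{top} of the call, and the loop over $L(y)$ the \emph{scan}
of $y$. The set of visited vertices is closed under taking ancestors in $T$. In
particular, all of $T(u)$ is unvisited when the call starts.

\begin{lemma}\label{lem:edge}
Let $T(x)$ hang from $P$, and let $y_x$ be the highest vertex of $P$ adjacent in
$G$ to $T(x)$. When the scans of the call begin, $L(y_x)$ contains a vertex of
$T(x)$.
\end{lemma}
\begin{proof}
The vertex $y_x$ exists because of the tree edge $(\pa(x),x)$. If $T(x)$ is
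final, it equals $[x,\last(u)]$. Then $\far(y_x)\ge x$, and
$\far(y_x)\le\last(y_x)\le\last(u)$. So $\far(y_x)\in T(x)$.

If $T(x)$ is minor, let $(y,z)=Q(T(x),u)$. Every edge between $P$ and $T(x)$ is
a candidate for this query, so $u\le y\le y_x<x$. As $y$ is an ancestor of
$z\in T(x)$, it lies on $\tpath(u,\pa(x))$. Hence $y=y_x$.
\end{proof}

\begin{theorem}\label{thm:correct}
The forest $T^*$ produced by \batch{} is a DFS forest of $G+U$.
\end{theorem}
\begin{proof}
We first prove the following for every call, by induction on the order in which
the calls return.
\begin{quote}
$(*)$ \ Each hanging subtree $T(x)$ is entirely visited by the end of the scan
of $y_x$. Consequently, $T(u)$ is entirely visited when the call returns.
\end{quote}
Before the scans, $T(x)$ is unvisited and $\pa(x)$ is visited. By
Lemma~\ref{lem:edge}, some vertex of $T(x)$ is visited by the end of the scan of
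$y_x$. The first call to visit a vertex of $T(x)$ has top $x$. It is nested in
the present call, and has returned by the end of that scan. By induction, all of
$T(x)$ was visited when it returned. This proves $(*)$.

Now let $y\in P$. When the scan of $y$ ends, every neighbor $z$ of $y$ in $G+U$
is visited. Indeed, if the edge was inserted, then $z\in L(y)$. Otherwise $z$ is
an ancestor of $y$, or lies on $P$, or lies in a hanging subtree $T(x)$. The
first two kinds are already visited. In the last case $y_x$ is scanned no later
than $y$, and $(*)$ applies.

The run is therefore an ordinary depth first search of $G+U$. A call advances
along $w_p,\dots,w_1$, and retreats from $w_i$ when the scan of $w_i$ ends. Each
advance follows an edge from the current vertex to an unvisited one and is
recorded in $\pa^*$. Each retreat is from a vertex with no unvisited neighbor.
\end{proof}

The running time rests on the next lemma.

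\begin{lemma}\label{lem:halving}
The sum of $\lambda(S)$ over all minor pieces $S$ of all calls is at most $6n$.
\end{lemma}
\begin{proof}
A call whose top is an inserted vertex has no minor piece, so only the $n$ old
vertices matter. We claim that a minor piece $S$ of a call with top $u$ has
$|S|\le|T(u)|/2$. For $|S|=1$ this holds because there is also a final piece. If
a hanging subtree has $|T(x)|>|T(u)|/2$, then every vertex of $\tpath(u,x)$
other than $u$ has a larger subtree than all its siblings, so it is a last
child. Then $\last(x)=\last(u)$, and $T(x)$ is final. This proves the claim.

Suppose that a minor piece $S$ meets a minor piece $S'$ of a later call, with
top $u'$. A common vertex is unvisited when the later call starts, so $S$ is a
hanging subtree $T(x)$. Both $x$ and $u'$ are ancestors of that vertex. Since
$\pa(x)$ is visited by then and $u'$ is not, we have $T(u')\subseteq S$. By the
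claim, $|S'|\le|S|/2$.

Hence, for each $i\ge0$, the minor pieces with $2^i\le|S|<2^{i+1}$ are pairwise
disjoint, and there are at most $n/2^i$ of them. The sum is at most
$\sum_{i\ge0}(i+2)\,n/2^i=6n$.
\end{proof}

It remains to answer each query within this budget. Section~\ref{sec:query}
proves the following.

\begin{lemma}\label{lem:query}
There is a data structure, built in $O(n+\min\{m\log n,n^2\})$ time and space,
with the following property. Given a partition of an interval of vertices
$W=[u,w]$ into intervals $S_1,\dots,S_t$, listed from left to right, it returns
$Q(S_1,u),\dots,Q(S_t,u)$ in $O\bigl(\sum_i\lambda(S_i)\bigr)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Theorem~\ref{thm:correct}. The pieces of a call can be listed
from left to right in constant time each: the piece starting at $a$ ends at $a$
if $a$ is visited, and at $\last(a)$ otherwise. The minor pieces, if there are
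any, partition an interval starting at $u$, so one application of
Lemma~\ref{lem:query} answers all queries of the call. By
Lemma~\ref{lem:halving}, the queries take $O(n)$ time over the whole run, and
they add $O(n)$ entries to the lists. The lists start with $O(n+k)$ entries, and
every vertex is visited once and scanned once. The total time is $O(n+k)$.

Preprocessing takes $O(n+\min\{m\log n,n^2\})$ time and space, and the additive
$n$ is absorbed if $m\ge n$. If $m<n$, sort the endpoints of the edges in
$O(m\log n)$ time to find the at most $2m$ non-isolated vertices. Preprocess the
graph on these only, and add the isolated vertices to each batch.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
We rebuild in the background, as in~\cite{BCCK16}. Divide the insertions into
phases $0,1,\dots$. If phase $i$ starts with a graph $G_i$ on $n_i\ge1$
vertices, it lasts for $n_i$ insertions. Insertions are appended to a log, so
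$G_i$ stays readable. During phase $i$ we preprocess $G_i$, performing $O(n_i)$
of the $O(n_i^2)$ steps at each insertion. Meanwhile we report trees by applying
Theorem~\ref{thm:main} to $G_{i-1}$ and the at most $n_{i-1}+n_i\le2n$
insertions made since. Phase $0$ uses the initial structure for $G_0$.
\end{proof}

\section{Answering the queries of one call}\label{sec:query}

We now prove Lemma~\ref{lem:query}. This part makes no use of the forest $T$
beyond the numbering.

\subsection{Data structure}

Let $N$ be the least power of two with $N\ge n$. A \emph{block} is an interval
$[i2^j,(i+1)2^j-1]$ contained in $[0,N-1]$. The blocks form a complete binary
tree, in which the children of a block are its two halves.

For each block $I$ we store an array $A(I)$. For every $y$ that is the upper end
of some edge with lower end in $I$, the array holds \emph{one} such edge. It is
sorted by upper end and closed by a sentinel \textsf{Null} with upper end
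$\infty$. So the first entry of $A(I)$ with upper end at least $u$ answers
$Q(I,u)$. We call its index the \emph{position of $u$} in $A(I)$.

If $|I|>1$, an entry of $A(I)$ with upper end $y$ also stores the position of
$y$ in $A(J)$, for each half $J$ of $I$. All upper ends in $A(J)$ occur in
$A(I)$. Therefore the entry at the position of $u$ in $A(I)$ stores the position
of $u$ in $A(J)$.

\subsection{Preprocessing time}

To fill the arrays of the one-vertex blocks, take $y=0,1,\dots,n-1$ in turn and
append each edge $(y,z)$ to $A(\{z\})$. Obtain every other array by merging the
arrays of its halves, keeping one entry when two have the same upper end. The
two positions stored with an entry are those of the two merge cursors at the
moment it is written. The time is thus linear in the total length of the arrays.

There are fewer than $4n$ blocks. Apart from sentinels, each array has at most
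$n$ entries, and the arrays on each of the $1+\log N$ levels have at most $m$
entries together. The total length is $O(n+\min\{m\log n,n^2\})$.

\subsection{Query algorithm and running time}

Let $b$ be the least power of two with $b\ge|W|$. The interval $W$ meets one or
two blocks of length $b$, which we call the \emph{starting blocks}. Their union
is partitioned into $S_1,\dots,S_t$ and at most two further intervals, one on
each side of $W$ and each shorter than $2b$. We call all these intervals
\emph{parts}.

Every vertex in a starting block $I$ is smaller than $u+2b$, and the upper ends
in $A(I)$ are distinct. So at most $2b$ edges of $A(I)$ have upper end at least
$u$, and they come last. A binary search among the last $2b+1$ entries finds the
position of $u$ in $O(\lambda(W))$ time.

Now descend from the starting blocks, going left before right and carrying the
position of $u$ along. At a block $I$:
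\begin{itemize}
\item if $I$ lies inside a single part, read off $Q(I,u)$ and stop;
\item otherwise, continue into both halves of $I$.
\end{itemize}
The blocks where we stop inside $S_i$ partition $S_i$. Among their answers, one
with the smallest upper end is $Q(S_i,u)$.

To carry out the test, keep a pointer to the part containing the left end of the
current block. This pointer only moves to the right, so the descent takes $O(t)$
time plus constant time per block. Every block where we do not stop has two
children in the descent, so it is enough to count the stops.

Inside one part we stop at no more than two blocks of each length. Given three,
the middle one would not be a starting block, and its sibling would lie in the
same part, so we would have stopped at its parent. A part $S$ therefore contains
at most $2\lambda(S)$ stops. Since $b<2|W|$, the two outer parts contribute
$O(\lambda(W))$, and the whole query takes
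$O\bigl(\lambda(W)+\sum_i\lambda(S_i)\bigr)$ time. Finally, $s+s'\le2ss'$ for
$s,s'\ge1$, so $\lambda$ is subadditive and
$\lambda(W)\le\sum_i\lambda(S_i)$. This proves Lemma~\ref{lem:query}. \qed

\end{document}
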